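# Consistent losses for barycenters and affine holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the consistent losses for the barycenter of an arbitrary affine connection, assuming no regularity of the loss. They are the Bregman divergences of convex functions on the tangent spaces that Cartan's affine parallel transport preserves up to affine functions. This extends Savage's theorem for flat space and Navas's theorem for smooth losses on the simplex. It answers Navas's open question: for $\alpha\notin\{-1,0,1\}$, the $\alpha$-barycenter is not elicitable by any loss. Under a generic curvature condition, only Levi-Civita connections have elicitable barycenters, and squared distance is the only strictly consistent loss, up to scale and a function of the observation. We also list all consistent losses for Fréchet means on Hadamard manifolds and for matrix power means.

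## 1. Introduction

### Setting

Let $M$ be a connected smooth $d$-manifold with a smooth torsion-free connection $\nabla$ and curvature $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$. Barycenters depend only on geodesics, so excluding torsion loses no generality.

Let $\mathcal D\subset TM$ be the domain of the exponential map. Its fibres $\mathcal D_q$ are open and star-shaped. We call $M$ *convex* if $(q,v)\mapsto(q,\exp_qv)$ is a diffeomorphism $\mathcal D\to M\times M$, and then put
$$L(q,x)=\exp_q^{-1}x .$$

Throughout, $F$ is a finitely supported probability measure, and $f(q,F)$ means $\int f(q,x)\,dF(x)$. A *barycenter* of $F$ is a zero of $L(\cdot,F)$. A *loss* is any function $\ell:M\times M\to\mathbb R$, not necessarily measurable. It is *consistent* if every barycenter of every $F$ minimizes $\ell(\cdot,F)$, and *strictly consistent* if it is always the unique minimizer. The barycenter is *elicitable* if a strictly consistent loss exists. Necessary conditions proved for finitely supported laws apply to every larger class.

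For converse statements, we call a convex $M$ *stable* if, for each $F$, all trajectories of $\dot q=L(q,F)$ exist for positive time and converge to one point. That point is then the unique barycenter. Convex open subsets of affine space are stable. So are Hadamard manifolds, where this is the gradient flow of a strongly convex function.

Every point of every $(M,\nabla)$ has arbitrarily small stable neighbourhoods. Indeed, small balls in normal coordinates are convex, by Whitehead's theorem. The field $L(\cdot,F)$ points weakly inward on each concentric sphere enclosing the support of $F$. Its derivative is close to $-I$, so its flow is a contraction.

### Previous results

In flat space, the consistent losses for the mean are the Bregman losses. This is due to Savage [S], with general forms by Abernethy and Frongillo [AF] and Frongillo and Kash [FK].

For curved connections, the strongest result I know is that of Navas [N, Corollary 5.7]. It concerns the $\alpha$-connections of the simplex with at least three categories, and strictly consistent losses that are $C^2$ in $q$ and have $C^1$ risks. Up to a function of $x$, these losses are Bregman losses at $\alpha=\pm1$ and multiples of the squared Fisher–Rao distance at $\alpha=0$. For other $\alpha$ there are none. Navas leaves open whether a less regular loss can elicit these other barycenters.

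A related problem, arising from Ay and Amari [AA], is to decide when all the fields $L(\cdot,x)$ are gradients for a given metric. Sufficient conditions appear in [HK, AA], and Felice and Ay [FA, §I] record the general problem as open.

### New results

*Cartan transport* along a piecewise smooth path $c$ is defined by $\nabla_{\dot c}v=-\dot c$. It gives an affine isomorphism $\tau_c$ between the tangent spaces at the endpoints. In flat space it keeps $q+v$ fixed. Along $t\mapsto\exp_q(tv)$ it sends $v'$ to $P_{tv}(v'-tv)$, where $P_y$ denotes linear parallel transport along the geodesic from $q$ to $\exp_qy$.

**Definition.** A *generator* is a family of locally convex functions $\Psi_q:\mathcal D_q\to[0,\infty)$, with $\Psi_q(0)=0$, that satisfies:

**(P)** For each piecewise smooth path $c$ from $q$ to $q'$, some affine function on $T_qM$ equals $\Psi_{q'}(\tau_cv)-\Psi_q(v)$ for all $v$ whose transport stays in $\mathcal D$.

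It is *strict* if each $\Psi_q$ is locally strictly convex. No regularity in $q$ is assumed. We also write $\Psi(q,v)=\Psi_q(v)$.

**Theorem 1.** *If $M$ is convex, every (strictly) consistent loss has the form*
$$\ell(q,x)=\Psi_q(L(q,x))+k(x)$$
*for a (strict) generator $\Psi$ and a function $k$. If $M$ is stable, every loss of this form is (strictly) consistent.*

Locally, this reduces the problem to one convex function and one Lie algebra. For $p\in M$, let $\mathfrak h_p$ be the Lie algebra generated by the affine vector fields
$$z\mapsto P_y^{-1}R_{\exp_py}(a,b)P_y(z-y),\qquad |y|<\varepsilon,\quad a,b\in T_{\exp_py}M,\tag{1}$$
on $T_pM$. Being finite-dimensional, it is the same for all small $\varepsilon$. It is the local affine holonomy algebra.

**Theorem 2.** *For any $(M,\nabla)$, a loss is (strictly) consistent on some convex neighbourhood of $p$ if and only if, near $(p,p)$,*
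$$\ell(q,x)=\psi(z)-\psi(y)-\xi(y)(z-y)+k(x),\qquad y=L(p,q),\quad z=y+P_y^{-1}L(q,x).$$
*Here $\psi$ is (strictly) convex on a ball about $0\in T_pM$, $\xi(y)$ is a subgradient of $\psi$ at $y$, and the distributional derivative $X\psi$ is affine for every $X\in\mathfrak h_p$.*

The first application removes all regularity assumptions from Navas's theorem and answers the question left open there.

**Theorem 3.** *Give the open simplex on $n\ge3$ categories the $\alpha$-connection, $\alpha\in\mathbb R$. Let $\ell$ be a consistent loss on an open subset that is convex for this connection. Up to a function of $x$:*

1. *if $\alpha=\pm1$, then $\ell$ is a Bregman loss, defined with subgradients, in the flat chart;*
2. *if $\alpha=0$, then $\ell$ is a nonnegative multiple of the squared Fisher–Rao distance;*
3. *otherwise $\ell=0$.*

*In case 3 the barycenter is not elicitable on any class that contains the finitely supported laws on a nonempty open set.*

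This rigidity is not special to the simplex.

**Theorem 4.** *Let $M$ be convex and $d\ge2$. Suppose that at each point some operator $R(\cdot,v)v$ has rank $d-1$. If $\ell$ is strictly consistent, then $\nabla$ is the Levi-Civita connection of a smooth Riemannian metric $h$, and*
$$\ell(q,x)=\tfrac12\operatorname{dist}_h(q,x)^2+k(x).$$
*The connection determines $h$ up to a constant factor.*

The rank condition is Zariski open in $R_q$. It holds for every connection on a surface with nowhere vanishing curvature, and for every metric of positive or negative sectional curvature.

Section 7 lists all consistent losses in two families where this rigidity can fail. Corollary 7 gives a necessary and sufficient condition for the Ay–Amari problem.

## 2. Osband's principle without regularity

Call $\Psi:\mathcal D\to\mathbb R$ *tame* if $\Psi(q,0)=0$ and each point of $M$ has a neighbourhood $U$ such that, at every point of $\mathcal D|_U$,
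$$\Psi(q,v)=C(q,v)+\zeta_q(v),\tag{2}$$
with $C$ continuous and $\zeta$ a bounded measurable one-form.

The next lemma is a nonsmooth version of Osband's principle [O, FZ, N]. It starts from the classical fact that losses give supergradients of the Bayes risk [S]. Jia [J] also uses this fact to avoid regularity assumptions, for central moments.

**Lemma 5.** *Let $\ell$ be consistent on a convex $M$, and define $\Psi(q,L(q,x))=\ell(q,x)-\ell(x,x)$. Then $\Psi$ is tame. There is a covariant two-tensor $H$ with distributional coefficients such that*
$$d_q\ell(\cdot,x)=-H(L(\cdot,x),\cdot)\qquad\text{for every }x.\tag{3}$$

*Proof.* Fix $p$. Choose small, affinely independent $v_0,\dots,v_d\in T_pM$ with sum zero, and put $x_i=\exp_pv_i$. For $q$ near $p$, let $\beta_i(q,x)$ be the barycentric coordinates of $L(q,x)$ with respect to the vectors $L(q,x_i)$. Put $w_i(q)=\beta_i(q,q)$. These are positive near $p$, and $q$ is a barycenter of $\sum w_i(q)\delta_{x_i}$.

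Differentiating $\sum w_iL(\cdot,x_i)=0$ at $p$ gives
$$\sum_i dw_i(a)\,v_i=-\frac1{d+1}\sum_i\nabla_aL(\cdot,x_i).$$
For small $v_i$, the right side is close to the identity as a linear map of $a$. So $w=(w_1,\dots,w_d)$ is a chart near $p$. Likewise, $\beta$ and $\phi$ below denote vectors with indices $1,\dots,d$.

Put $\phi_i(q)=\ell(q,x_i)-\ell(q,x_0)$ and $G(q)=\sum_{i=0}^dw_i(q)\ell(q,x_i)$. Consistency gives
$$G(q)\le G(q')+(w(q)-w(q'))\cdot\phi(q').$$
Thus $G$ is concave in this chart, with supergradient $\phi$. On a relatively compact coordinate ball $U\ni p$, the function $G$ is Lipschitz, $\phi$ is bounded and continuous almost everywhere, and $dG=\phi\cdot dw$ almost everywhere.

Fix $x\in M$. Put $\theta=\beta-w$, which is linear in $L(q,x)$ with coefficients smooth in $q$. Define $u$ by
$$\ell(q,x)=u(q,x)+G(q)+\theta(q,x)\cdot\phi(q).\tag{4}$$
For small $\varepsilon>0$, the weights $m_i(q)=w_i(q)-\varepsilon\beta_i(q,x)$, $0\le i\le d$, are positive on $U$. The law $F_q=\sum m_i(q)\delta_{x_i}+\varepsilon\delta_x$ has barycenter $q$, and $\ell(q,F_q)=G(q)+\varepsilon u(q,x)$. Consistency for $F_q$ and $F_{q'}$ gives, with $m=w-\varepsilon\beta$,
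$$(m(q)-m(q'))\cdot\phi(q)\le \ell(q,F_q)-\ell(q',F_{q'})\le(m(q)-m(q'))\cdot\phi(q').$$
So $G+\varepsilon u$ is Lipschitz in $q$, with differential $\phi\cdot dm$ at continuity points of $\phi$. Hence $u(\cdot,x)$ is Lipschitz, and
$$d_qu=-\phi\cdot d_q\beta\quad\text{almost everywhere.}\tag{5}$$

By (5), the Lipschitz constant of $u(\cdot,x)-u(\cdot,x')$ tends to zero as $x'\to x$. So $u(q,x)-u(p,x)$ is jointly continuous. By (4),
$$\ell(q,x)-\ell(p,x)-\theta(q,x)\cdot\phi(q)\quad\text{is continuous on }U\times M.\tag{6}$$
Since $p$ is arbitrary and $M$ is connected, $\ell(q,\cdot)-\ell(q',\cdot)$ is continuous for all $q,q'$. Since $\theta(x,x)=0$, (6) also shows that $\ell(x,x)-\ell(p,x)$ is continuous near $p$. By the preceding sentence, it is then continuous on $M$. Subtracting it from (6) proves tameness.

Finally, differentiate (4) in distributions. Using (5),
$$d_q\ell=-\phi\cdot d_q\beta+\phi\cdot dw+\phi\cdot d_q\theta+\theta\cdot d\phi=\theta\cdot d\phi .$$
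This is (3) on $U$. The fields $L(\cdot,x)$ contain a frame near each point, so (3) determines $H$ and the local tensors agree. ∎

## 3. Osband's equation is a transport equation

Let $M$ be convex and let $H$ be a distributional covariant two-tensor. For $v\in T_qM$, put $\gamma(t)=\exp_q(tv)$. Identify the tangent spaces along $\gamma$ with $T_qM$ by linear parallel transport, so that $\dot\gamma=v$. Put
$$R_t=R_{\gamma(t)}(\cdot,v)v,\qquad \eta_t=H_{\gamma(t)}(v,\cdot).$$
Primes denote time derivatives. Jacobi fields satisfy $J''=-R_tJ$.

We never restrict $H$ to a single geodesic. Rather, $\eta_0$ is a distribution on $TM$, and $\eta_t$ is its pullback by the geodesic flow. So $\eta_t$ is a distribution in $(q,v)$, defined where $tv\in\mathcal D$, that depends smoothly on $t$. We only multiply by smooth functions, differentiate, pull back by submersions and integrate in $t$. These operations are continuous on distributions, so the usual rules of calculus follow by approximating $H$ with smooth tensors.

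A tangent vector to $\mathcal D$ at $v$ corresponds to a Jacobi field along $\gamma$. A vector $a\in T_qM$ has two natural lifts:

- $a^\circ$, given by $J(0)=a$ and $J(1)=0$, moves $q$ and fixes $x=\exp_qv$.
- $\tilde a$, given by $J(0)=a$ and $J'(0)=-a$, generates Cartan transport. In terms of horizontal and vertical lifts, $\tilde a=a^{\rm hor}-a^{\rm ver}$.

**Proposition 6.** *For tame $\Psi$, the following are equivalent, as statements about distributions on $\mathcal D$.*

- **(O)** $a^\circ\Psi=-H(v,a)$ *for all vector fields $a$ on $M$.*
- **(T)** $\tilde a\Psi=-H(v,a)$ *for all vector fields $a$ on $M$.*
- **(G)** *The tensors $H$ and $\nabla H$ are totally symmetric, $\eta_tR_s=0$ for all $s,t\in[0,1]$, and*
$$\Psi=\int_0^1(1-t)\,\eta_t(v)\,dt.\tag{7}$$

*When they hold, the fibre derivative $\Xi=\partial_v\Psi$ satisfies*
$$\Xi(R(a,b)v)=0.\tag{8}$$

When $H$ is a metric, (7) is the divergence of Ay and Amari.

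*Proof.* **Step 1: each of (O) and (T) implies (7).** Both equations are pointwise linear in $a$, so we may take $a=v$. The two lifts are then the same vector field $Z$, with Jacobi field $(1-t)v$. Its flow at time $-\log(1-t)$ is $\kappa_t(v)=(1-t)\dot\gamma(t)$. Hence
$$\frac d{dt}\kappa_t^*\Psi=-(1-t)\eta_t(v),\qquad 0\le t<1.$$
By tameness, $\kappa_t^*\Psi\to0$ locally uniformly as $t\to1$. This proves (7).

We record two consequences of (7). In a chart, for fixed small $v$, the maps $q\mapsto\exp_q(tv)$ are local diffeomorphisms. So near $v=0$, $\Psi$ is a smooth function of $v$ with values in distributions in $q$, and
$$\Psi=\tfrac12H(v,v)+\tfrac16(\nabla_vH)(v,v)+O(|v|^4).\tag{9}$$
Also, suppose that $H$ and $\nabla H$ are totally symmetric, and let $Y$ be a vector field on $\mathcal D$ with Jacobi fields $J$. Then $(\nabla_JH)(v,v)=\eta_t'(J)$ along $\gamma$, so differentiating (7) gives
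$$Y\Psi=\int_0^1(1-t)\,[\eta_t'(J)+2\eta_t(J')]\,dt.\tag{10}$$

**Step 2: (O) implies (G).** Define $A(v)a=-J'(0)$, where $J$ is the Jacobi field of $a^\circ$. Then $A(v)v=v$ and $A(v)=I+O(|v|^2)$. For coordinate fields $a,b$ we have $[a^\circ,b^\circ]=0$. Applying this to $\Psi$ gives the closedness condition used in [N]:
$$(\nabla_aH)(v,b)-(\nabla_bH)(v,a)=H(A(v)a,b)-H(A(v)b,a).$$
The terms of order $0$ and $1$ in $v$ show that $H$ and $\nabla H$ are totally symmetric. So the right side vanishes for all $v$. Taking $a=v$ gives $\eta_0A(v)=\eta_0$. By scaling,
$$\eta_0A(sv)=\eta_0\qquad\text{wherever }sv\in\mathcal D,\tag{11}$$
for $s$ of either sign.

Let $S$ and $N$ be the matrix solutions of $W''=-WR_t$ with $S(0)=N'(0)=0$ and $S'(0)=N(0)=I$. For each Jacobi field, $SJ'-S'J$ and $NJ'-N'J$ are constant. If $J(s)=0$, this gives
$$J(0)=-S(s)J'(s),\qquad J'(0)=N(s)J'(s).$$
Such a field also satisfies $sJ'(0)=-A(sv)J(0)$, and $J'(s)$ is arbitrary. Hence $sN(s)=A(sv)S(s)$, and (11) yields
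$$\eta_0S(s)=s\,\eta_0N(s).$$
Differentiating twice gives $-\eta_0SR_s=2\eta_0N'-s\eta_0NR_s$, so $\eta_0N'=0$. Therefore $\eta_0N=\eta_0$, and $\eta_0R_s=-\eta_0N''=0$. Pulling back by the geodesic flow gives $\eta_tR_{t+s}=0$, as required.

**Step 3: (T) implies (8) and (G).** The standard brackets of horizontal and vertical lifts, together with the vanishing of torsion, give for coordinate fields
$$[\tilde a,\tilde b]=-(R(a,b)v)^{\rm ver},\qquad[\tilde a,b^{\rm ver}]=(\nabla_ab)^{\rm ver}.\tag{12}$$
Applying the first identity to $\Psi$ gives
$$\Xi(R(a,b)v)=(\nabla_aH)(v,b)-(\nabla_bH)(v,a)-H(a,b)+H(b,a).$$
The right side is affine in $v$, while the left side is $O(|v|^2)$ by (9). So both vanish. This proves (8) and the symmetries.

The second identity in (12) gives $\tilde a(\Xi(b))-\Xi(\nabla_ab)=-H(b,a)$. Thus the covariant derivative of $\Xi$ along $Z$ is $-\eta_0$. In our parallel identification, this reads
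$$\frac d{dt}\kappa_t^*\Xi=-\eta_t.$$
To find the limit as $t\to1$, use (10) with $J(0)=0$ and $J'(0)=b$, and integrate by parts:
$$\Xi(b)=\int_0^1\eta_r\big(J(r)+(1-r)J'(r)\big)\,dr.$$
Here $J$ depends smoothly on $v\in\mathcal D$, including at the zero section, and $\kappa_t^*\eta_r=(1-t)\eta_{t+r(1-t)}$. So $\kappa_t^*\Xi\to0$, and
$$\Xi=\int_0^1\eta_t\,dt.$$
Now (8) gives $\int_0^1\eta_tR_0\,dt=0$. Scaling $v$ gives $\int_0^r\eta_tR_0\,dt=0$ wherever $rv\in\mathcal D$, so $\eta_rR_0=0$. Pulling back by the geodesic flow gives $\eta_{r+s}R_s=0$.

**Step 4: (G) implies (O) and (T).** Let $J$ be the Jacobi field of $a^\circ$ or of $\tilde a$, and put $E(t)=J(t)-(1-t)a$. Then $E''=-R_tJ$, and either $E(0)=E(1)=0$ or $E(0)=E'(0)=0$. For fixed $r$, the function $t\mapsto\eta_r(E(t))$ has zero second derivative by (G), so it vanishes identically. Its derivatives in $r$ and $t$ vanish too.

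We may therefore replace $J$ by $(1-t)a$ in (10). The result is
$$\int_0^1\frac d{dt}\big[(1-t)^2\eta_t(a)\big]\,dt=-H(v,a).\qquad∎$$

**Corollary 7.** *Let $g$ be a Riemannian metric on a convex $(M,\nabla)$. All the fields $L(\cdot,x)$ are $g$-gradients if and only if both of the following hold:*

- *$\nabla g$ is totally symmetric;*
- *along every geodesic $\gamma$, each $\nabla$-parallel field that lies at one time in the image of $R(\cdot,\dot\gamma)\dot\gamma$ is $g$-orthogonal to $\dot\gamma$ at all times.*

*Proof.* Take $H=g$ and define the smooth function $\Psi$ by (7). If $-L(\cdot,x)$ has a potential, integration along geodesics shows that it is $\Psi(\cdot,L(\cdot,x))$ up to a constant. So the gradient property is (O), and the two conditions are (G). ∎

## 4. Proof of Theorem 1

We use the following fact, which is immediate in flow-box coordinates. If a continuous function has a continuous distributional derivative along a smooth vector field, then this is its classical derivative along each nonconstant integral curve.

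### Necessity

Let $\ell$ be consistent, with $\Psi$ and $H$ as in Lemma 5. Consistency for Dirac measures gives $\Psi\ge0$. In the strict case, $\Psi>0$ off the zero section. By Fubini's theorem, (3) gives (O). Hence (T) holds.

Fix real numbers $\mu_1,\dots,\mu_m$, not all zero, with sum zero. Consider the manifold and the function
$$\mathcal N=\Big\{(q,v_1,\dots,v_m):v_j\in\mathcal D_q,\ \sum\mu_jv_j=0\Big\},\qquad \Delta=\sum\mu_j\Psi(q,v_j).$$
The terms $\zeta_q$ in (2) cancel, so $\Delta$ is continuous. Cartan transport is affine, so $\tilde a$, acting on all the $v_j$ at once, is tangent to $\mathcal N$. Each projection $\mathcal N\to\mathcal D$ is a submersion, because the $v_j$ can be translated together. Thus (T) gives
$$\tilde a\Delta=-\sum\mu_jH(v_j,a)=0.$$

For a smooth path $c$ in a chart, apply this to the field $\partial_t+\sum\dot c^i(t)\tilde\partial_i$. It follows that $\Delta$ is constant under transport along any piecewise smooth path, as long as the vectors stay in $\mathcal D$. Hence $\Psi_{q'}\circ\tau_c-\Psi_q$ respects every affine relation among such vectors. It is therefore the restriction of an affine function, which proves (P).

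To prove convexity, fix $v_0\in\mathcal D_q$. By compactness, there is a ball $B$ about $v_0$ such that $P_{tv}(v'-tv)\in\mathcal D$ for all $v,v'\in B$ and $t\in[0,1]$. By (P), for each $v\in B$ the function
$$v'\mapsto\Psi_q(v')-\Psi_{\exp_qv}(P_v(v'-v))$$
is affine on $B$. It lies below $\Psi_q$ and touches it at $v$. In the strict case it touches only there. So $\Psi_q$ is convex, respectively strictly convex, on $B$.

### Sufficiency

Let $\Psi$ be a generator on a stable $M$, and put $\ell(q,x)=\Psi_q(L(q,x))$.

**Tameness.** Fix $p$ and put $\psi=\Psi_p$. Apply (P) to geodesics from $p$. For $y,z$ in a small ball about $0$,
$$\Psi\big(\exp_py,\,P_y(z-y)\big)=\psi(z)-\psi(y)-\xi(y)(z-y)\tag{13}$$
for some covector $\xi(y)$. As $\Psi\ge0$, this covector is a subgradient of $\psi$ at $y$. So $\xi$ is locally bounded and equals $d\psi$ almost everywhere.

For $q=\exp_py$, put $C(q,v)=\Psi(q,v)+\xi(y)(P_y^{-1}v)$. By (13), $C$ is continuous near the zero section. Given $(q_0,v_0)$, let $\tau_q$ be Cartan transport along the geodesic from $q_0$ to a nearby point $q$. By (P),
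$$v\mapsto C(q,\tau_qv)-\Psi_{q_0}(v)$$
is affine on a fixed neighbourhood of the segment $[0,v_0]$. It is continuous in $q$ for each small $v$, so its coefficients are continuous in $q$. Thus $C$ is continuous at $(q_0,v_0)$, and $\Psi$ is tame.

**The transport equation.** Put $u=z-y$. Formula (13) shows that, near $u=0$, $\Psi$ is smooth in $u$ with values in distributions in $y$, and
$$\Psi=\tfrac12H(v,v)+O(|v|^3),\qquad H=(\operatorname{Hess}\psi)(P_y^{-1}\cdot,P_y^{-1}\cdot).$$
This $H$ is a positive semidefinite matrix of measures. It follows that $\tilde a\Psi+H(v,a)=O(|v|^2)$.

By (P), the difference quotients of $\Psi$ along the flow of $\tilde a$ are affine in $v$. So the second $v$-derivatives of $\tilde a\Psi+H(v,a)$ vanish. As the fibres are star-shaped, this distribution is zero. This proves (T) locally over $M$. Equation (T) determines $H$, so the local tensors agree.

**Consistency.** Proposition 6 gives (O). By tameness, $\ell(\cdot,x)$ depends continuously on $x$ in $L^1_{\rm loc}$, so (3) holds for every $x$.

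Let $F$ have barycenter $\bar q$, and put $f=\ell(\cdot,F)$ and $Y=L(\cdot,F)$. Then
$$Yf=-H(Y,Y)\le0.$$
So the flow $\Phi_T$ of $Y$ satisfies $f\circ\Phi_T\le f$ almost everywhere, for each $T\ge0$. Near any point $p$ we have
$$f(\exp_py)=(\text{a continuous function of }y)-\xi(y)(P_y^{-1}Y).\tag{14}$$
Since $Y(\bar q)=0$, the function $f$ is continuous at $\bar q$. Letting $T\to\infty$ through integers gives $f\ge f(\bar q)$ almost everywhere.

Now let $p$ be arbitrary. Every subgradient of $\psi$ at $0$ is a convex combination of limits of gradients $d\psi(y_j)$, where $y_j\to0$ avoids any prescribed null set [C, Theorem 2.5.1]. Apply this to $\xi(0)$ in (14). It expresses $f(p)$ as a convex combination of limits of values that are at least $f(\bar q)$. So $f(p)\ge f(\bar q)$.

**Strictness.** If $\Psi$ is strict, then $\ell(q,x)>0$ for $q\ne x$. Suppose that $q$ minimizes $\ell(\cdot,F)$ but $L(q,F)\ne0$. For small $\varepsilon>0$, the implicit function theorem gives a point $q'=\exp_qy$ near $q$ with
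$$(1-\varepsilon)L(q',q)+\varepsilon L(q',F)=0.$$
Necessarily $q'\ne q$. Put $q''=\exp_q(-y)$ and
$$F'=\tfrac{1-\varepsilon}2(\delta_{q'}+\delta_{q''})+\varepsilon F.$$
The point $q$ minimizes the risk of both summands, so it minimizes $\ell(\cdot,F')$.

On the other hand, $L(q',q'')=2L(q',q)$. So $q'$ is a barycenter of the normalization of the positive measure $F'-\frac{1-\varepsilon}2\delta_{q'}$. Consistency then gives
$$\ell(q,F')-\ell(q',F')\ge\tfrac{1-\varepsilon}2\,\ell(q,q')>0,$$
a contradiction. ∎

## 5. Proof of Theorem 2

Use the coordinates $(y,z)$ of (13) on $TM$ near $p$. For a constant vector $a$ in the $y$-coordinates,
$$\tilde a=\partial_a+X_{y,a},$$
where $X_{y,a}$ is an affine vector field in $z$, smooth in $y$ and linear in $a$. Radial transport fixes $z$, so $X_{y,y}=0$. By (12), the fields
$$\Omega_y(a,b)=\partial_aX_{y,b}-\partial_bX_{y,a}+[X_{y,a},X_{y,b}]$$
are, up to sign, the fields (1). Differentiating $X_{y,y}=0$ gives $t\,\Omega_{ty}(y,a)=\frac d{dt}(tX_{ty,a})$. This yields the usual radial gauge formula
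$$X_{y,a}=\int_0^1t\,\Omega_{ty}(y,a)\,dt.$$
Hence the fields $X_{y,a}$ with $|y|<\varepsilon$ also generate $\mathfrak h_p$.

If $\ell$ is consistent near $p$, Theorem 1 and (13) give the stated formula, with $\psi$ strictly convex in the strict case. In these coordinates, $\Psi-\psi(z)$ is affine in $z$. So (T) shows that $X_{y,a}\psi$ is affine in $z$. This holds for every $y$, because $X_{y,a}$ is smooth in $y$. The affine vector fields $X$ for which $X\psi$ is affine form a Lie algebra, so they include $\mathfrak h_p$.

Conversely, let $\psi$ and $\xi$ be as stated, on a ball $B$ of radius less than $\varepsilon$. Choose a stable neighbourhood of $p$ so small that $y,z\in B$ for all its points $q,x$. Define $\Psi$ by (13). Each $X_{y,a}\psi$ is affine and depends smoothly on $(y,a)$. Along any transport that stays in the exponential domain of this neighbourhood,
$$\psi(z(1))-\psi(z(0))=\int_0^1(X_{y(t),\dot y(t)}\psi)(z(t))\,dt.$$
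The right side is affine in $z(0)$. So $\Psi$ is a generator, strict if $\psi$ is strictly convex, and Theorem 1 applies. ∎

## 6. Rigidity

**Lemma 8.** *Let $M$ be convex. Suppose that at each point no nonzero cubic form is annihilated by all the operators $R(a,b)$. Then every consistent loss equals*
$$\tfrac12H_q(L(q,x),L(q,x))+k(x)$$
*for a smooth, symmetric, positive semidefinite tensor $H$ with $\nabla H=0$.*

*Proof.* By (9), the cubic term of (8) is $(\nabla H)(R(a,b)v,v,v)=0$. By hypothesis, the bundle map sending a cubic form to its derivatives along the operators $R(a,b)$ is injective. It therefore has a smooth left inverse, and $\nabla H=0$ in distributions. In coordinates, the first derivatives of $H$ are smooth linear combinations of its entries. Iterating in local Sobolev spaces shows that $H$ is smooth.

By (7), $\Psi=\frac12H(v,v)$ almost everywhere. Thus, in (2), $C(q,v)-\frac12H_q(v,v)$ is linear in $v$ for almost every $q$. By continuity, this holds for every $q$. So each $\Psi_q$ is $\frac12H_q(v,v)$ plus a linear function. Since $\Psi_q\ge0$, the linear function is zero and $H_q\ge0$. ∎

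**Proof of Theorem 3.** If $\alpha=\pm1$, Cartan transport fixes $q+v$ in the flat chart. By (P), the functions $x\mapsto\Psi_q(x-q)$ then differ from one convex function by affine functions. This is case 1.

Otherwise, let $g$ be the Fisher–Rao metric and $T(a,b,c)=\sum_ia_ib_ic_i/q_i^2$. We use the standard identities [N, §§3 and 5], which are polynomial in $\alpha$:
$$R(a,b)c=\frac{1-\alpha^2}4\big(g(b,c)a-g(a,c)b\big),\qquad\nabla g=\alpha T.$$
The curvature operators span $\mathfrak{so}(g)$, and $d=n-1\ge2$. An invariant cubic form is odd and constant on spheres, so it is zero. Hence Lemma 8 applies.

The parallel tensor $H$ is annihilated by curvature, so $H=\lambda g$ for a smooth function $\lambda$. Then
$$0=\nabla H=d\lambda\otimes g+\alpha\lambda T.$$
Symmetry of $T$ gives $d\lambda(a)g(b,c)=d\lambda(b)g(a,c)$. Taking $b=c\ne0$ orthogonal to $a$ shows that $\lambda$ is constant. Therefore $\alpha\lambda T=0$. Since
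$$T(e_1-e_2,\,e_1-e_3,\,e_1-e_3)=q_1^{-2}\ne0,$$
we get $\alpha\lambda=0$. This gives cases 2 and 3. For the last assertion, restrict to a small convex open set. ∎

**Proof of Theorem 4.** Near the zero section, put $\sigma(q,v)=\Psi(q,v)+\Psi(q,-v)$. It is continuous by (2), and positive for $v\ne0$. By (8), each $\sigma(q,\cdot)$ is constant along the flows of the operators $R_q(a,b)$.

Inside a small ball in $T_qM$, a sufficiently low sublevel set of $\sigma(q,\cdot)$ is therefore a compact neighbourhood of $0$ invariant under all $e^{R_q(a,b)}$. The group $G_q$ generated by these maps is thus bounded, so it preserves an inner product.

Choose $v$ such that $R(\cdot,v)v$ has rank $d-1$. The vectors $R(a,v)v$ are tangent to the orbit $G_qv$, so this orbit contains an open subset of the sphere through $v$. By analyticity, every $G_q$-invariant polynomial is constant on this connected sphere. Hence invariant cubic forms vanish, and invariant quadratic forms are proportional.

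Lemma 8 now applies. Strict consistency makes $h=H$ positive definite, so $\nabla$ is its Levi-Civita connection. By the Gauss lemma and convexity of $M$, we have $|L(q,x)|_h=\operatorname{dist}_h(q,x)$. Any other parallel metric is $G_q$-invariant, so it is a constant multiple of $h$. ∎

## 7. Two further classifications

### Hadamard manifolds

**Theorem 9.** *Let $M=\mathbb R^j\times M_1\times\dots\times M_r$ be the de Rham decomposition of a complete, simply connected Riemannian manifold of nonpositive curvature. The consistent losses for its Fréchet mean are exactly*
$$\phi(x_0)-\phi(q_0)-\xi(q)(x_0-q_0)+\sum_{i=1}^rc_i\operatorname{dist}(q_i,x_i)^2+k(x),$$
*where $\phi$ is convex on $\mathbb R^j$, $\xi(q)\in\partial\phi(q_0)$ and $c_i\ge0$. Such a loss is strictly consistent exactly when $\phi$ is strictly convex and all $c_i>0$.*

*Proof.* Here $\mathcal D=TM$, and Cartan transport acts factor by factor. Write $T_pM=\mathbb R^j\oplus W$, where $W=\bigoplus_i T_{p_i}M_i$. On a complete Riemannian manifold of dimension at least two with irreducible restricted holonomy, Cartan transport around loops realizes all translations [KN, Chapter IV, Corollary 7.4].

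By (P), the distributional Hessian of $\Psi_p$ is therefore invariant under translations by $W$. So, up to an affine function,
$$\Psi_p(v_0+w)=\phi(p_0+v_0)+B(v_0,w)+Q(w),$$
with $B$ bilinear and $Q$ quadratic. By (P) again, $B$ and $Q$ are invariant under the linear holonomy of each $M_i$. This group acts irreducibly on $T_{p_i}M_i$, without nonzero fixed vectors, and trivially on the other summands. Hence $B=0$ and $Q=\sum c_i|w_i|^2$.

The family $\phi(q_0+v_0)+\sum c_i|v_i|^2$ satisfies (P), so it agrees with $\Psi_q$ up to an affine function at every $q$. The conditions $\Psi_q\ge0=\Psi_q(0)$ give the formula. Conversely, the formula defines a generator, which is strict exactly under the stated conditions. Apply Theorem 1. ∎

### Matrix power means

Let $M$ be the cone of real positive definite $m\times m$ matrices, with $m\ge2$, and let $0<|\lambda|<1$. Lim and Pálfia [LP] proved that
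$$\int(Q^{-1}X)^\lambda\,dF(X)=I$$
has exactly one solution $Q\in M$, the *power mean* of order $\lambda$. It is the barycenter of the connection
$$\nabla_ab=\partial_ab-\tfrac{1-\lambda}2(aQ^{-1}b+bQ^{-1}a),$$
whose geodesics and holonomy were studied by Pálfia [P]. This connection is neither flat nor Riemannian, yet it has an infinite-dimensional family of strictly consistent losses.

**Theorem 10.** *Put $r(Q)=(\det Q)^{\lambda/m}$. The consistent losses for the power mean are exactly*
$$\varphi(r(X))-\varphi(r(Q))-s(Q)\,r(Q)\Big(\tfrac1m\operatorname{tr}\big[(Q^{-1}X)^\lambda\big]-1\Big)+k(X),$$
*where $\varphi$ is convex and nonincreasing on $(0,\infty)$ and $s(Q)\in\partial\varphi(r(Q))$. Such a loss is strictly consistent exactly when $\varphi$ is strictly convex.*

The choice $\varphi=-\log$ gives a multiple of one of the log-determinant divergences in [CCA].

*Proof.* The geodesic equation gives $\exp_Qv=Q(I+\lambda Q^{-1}v)^{1/\lambda}$, defined exactly when $Z=Q+\lambda v$ is positive definite. So $M$ is convex, and
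$$L(Q,X)=\lambda^{-1}Q\big((Q^{-1}X)^\lambda-I\big).$$
For the metric $\operatorname{tr}(Q^{-1}aQ^{-1}b)$, the field $L(\cdot,F)$ is the negative gradient of
$$\lambda^{-2}\int\Big(\operatorname{tr}\big[(Q^{-1}X)^\lambda\big]-\lambda\log\det(Q^{-1}X)\Big)\,dF(X).$$
This function has compact sublevel sets and only one critical point. So $M$ is stable.

Write $A\cdot Z=AZ+ZA^\top$. In the fibre coordinate $Z$, Cartan transport is
$$\dot Z=\tfrac{1-\lambda}2(\dot QQ^{-1})\cdot Z.$$
It acts by congruences, preserves $\mathcal D$, and preserves
$$\rho=\big(\det Z/(\det Q)^{1-\lambda}\big)^{1/m}.$$
At $v=L(Q,X)$ we have $\rho=r(X)$.

The curvature is
$$R(a,b)v=-\tfrac{1-\lambda^2}4\,[aQ^{-1},bQ^{-1}]\cdot v.$$
The commutators here span $\{KQ^{-1}:K^\top=-K\}$, the stabilizer algebra of $Q$. Hence the fields (1) span the sum of the stabilizer algebras of all $Z$ near $Q$. This sum is the span of all products $KS$ with $K$ skew and $S$ symmetric. It is a nonzero conjugation-invariant subspace of $\mathfrak{sl}_m$, so $\mathfrak h_Q=\mathfrak{sl}_m$.

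Let $\Psi$ be a generator. By Theorem 2, the derivative of $\Psi_X$ along each element of $\mathfrak{sl}_m$ is affine near $0$, for every $X$. Transport along the geodesic from $Q$ to $X$ sends $L(Q,X)$ to $0$ and normalizes $\mathfrak{sl}_m$. So these derivatives of $\Psi_Q$ are affine near every point of $\mathcal D_Q$, and hence on all of it.

They form a one-cocycle of $\mathfrak{sl}_m$ with values in the affine functions. By Whitehead's first lemma, a semisimple Lie algebra has zero first cohomology in every finite-dimensional module. So, after subtracting an affine function, $\Psi_Q$ is $SL_m$-invariant and equals $\varphi(\rho)$. By (P), the same $\varphi$ serves for every $Q$.

Convexity along rays makes $\varphi$ convex. A segment whose endpoints have a given determinant can have any larger determinant at its midpoint, so $\varphi$ is nonincreasing.

Conversely, $\det^{1/m}$ is concave, and strictly so on segments not contained in a ray. So $\varphi(\rho)$ is convex for every such $\varphi$, and strictly convex exactly when $\varphi$ is. It satisfies (P) because $\rho$ is invariant. Its supporting affine functions at $Z=Q$ are
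$$\varphi(r(Q))+s\,r(Q)\big(\tfrac1m\operatorname{tr}(Q^{-1}Z)-1\big),\qquad s\in\partial\varphi(r(Q)).$$
Subtracting one of these at each $Q$ gives all the generators, and Theorem 1 finishes the proof. ∎

## References

- [AA] N. Ay and S. Amari, A novel approach to canonical divergences within information geometry, *Entropy* 17 (2015), 8111–8129.
- [AF] J. Abernethy and R. Frongillo, A characterization of scoring rules for linear properties, *COLT*, PMLR 23 (2012), 27.1–27.13.
- [C] F. H. Clarke, *Optimization and Nonsmooth Analysis*, Wiley, 1983.
- [CCA] A. Cichocki, S. Cruces and S. Amari, Log-determinant divergences revisited: Alpha-Beta and Gamma log-det divergences, *Entropy* 17 (2015), 2988–3034.
- [FA] D. Felice and N. Ay, Towards a canonical divergence within information geometry, arXiv:1806.11363.
- [FK] R. Frongillo and I. Kash, Vector-valued property elicitation, *COLT*, PMLR 40 (2015), 710–727.
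- [FZ] T. Fissler and J. Ziegel, Higher order elicitability and Osband's principle, *Ann. Statist.* 44 (2016), 1680–1707.
- [HK] M. Henmi and R. Kobayashi, Hooke's law in statistical manifolds and divergences, *Nagoya Math. J.* 159 (2000), 1–24.
- [J] J. Jia, An unbounded gap between identification and identifiable elicitation: central moments, arXiv:2610.24009.
- [KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.
- [LP] Y. Lim and M. Pálfia, Matrix power means and the Karcher mean, *J. Funct. Anal.* 262 (2012), 1498–1514.
- [N] P. Navas, Characterizing M-estimators using canonical divergences from information geometry, arXiv:2611.18141.
- [O] K. Osband, *Providing Incentives for Better Cost Forecasting*, PhD thesis, University of California, Berkeley, 1985.
- [P] M. Pálfia, Semigroups of operator means and generalized Karcher equations, arXiv:1208.5603.
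- [S] L. J. Savage, Elicitation of personal probabilities and expectations, *J. Amer. Statist. Assoc.* 66 (1971), 783–801.
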